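\documentclass[11pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Brun}{\mathrm{Br}_{\mathrm{un}}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Extensions by symmetric and alternating groups]
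{The Grunwald problem and extensions by products of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boughattas and Neftin proved that property (BM), which says that the Brauer--Manin obstruction controls weak approximation on $\SL_r/G$, passes from a finite group $Q$ to any extension $E$ of $Q$ by a product of groups $\fA_5$ and $\fS_n$, $n\neq 2,6$. We give a short proof by showing that $\SL_r/E$ and $\SL_m/Q$ are stably birational. This takes only elementary group theory, linear algebra and Galois theory. It uses generators for the invariants of $\fA_n$ found by Scavia, Tschinkel and Zhang, for which we include a shortened proof. The argument also allows the factors $\fA_n$, $n\neq 3,6$, and solves Grunwald problems for $E$ away from the primes dividing $|Q|$ when $Q$ satisfies (BM).
\end{abstract}

\maketitle

\section{Introduction}

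The Grunwald problem asks whether a finite group $G$ can be realised as a Galois group over a number field $k$ with prescribed completions. Its data are a finite set $S$ of places of $k$ and, for each $v\in S$, a Galois extension of $k_v$ whose group is embedded in $G$. A solution is a Galois extension of $k$ with group $G$ that has these completions. Wang \cite{Wang} found data with no solution, for $G=\mathbf Z/8\mathbf Z$, $k=\mathbf Q$ and $S=\{2\}$. One says that $G$ has \emph{tame approximation} if a solution exists whenever no place of $S$ divides $|G|$, see \cite{DLAN}.

The problem has a geometric form, which makes sense for every finite algebraic $k$-group~$G$. Embed $G$ in $\SL_{r,k}$ and put $X=\SL_{r,k}/G$. The rational points of $X$ lie in its \emph{Brauer--Manin set}, which consists of the families $(x_v)\in\prod_vX(k_v)$ such that $\sum_v\inv_v\alpha(x_v)=0$ for every $\alpha$ in the unramified Brauer group $\Brun(X)$. If $X(k)$ is dense in this set, one says that $X$ and $G$ \emph{satisfy (BM)}. For constant $G$, this implies tame approximation by work of Lucchini Arteche \cite[\S6]{LA}.

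Among solvable groups, (BM) was proved by Borovoi \cite{Borovoi} in the abelian case and by Harpaz--Wittenberg \cite{HW1} in the supersolvable case. A recent preprint of Demeio \cite{Demeio} treats all solvable groups. The basic non-solvable examples come from positive answers to Noether's problem, such as those for $\fS_n$, for $\fA_5$ by Maeda \cite{Maeda}, and now for all $\fA_n$ by Scavia--Tschinkel--Zhang \cite{STZ}. Boughattas and Neftin obtained many more by forming extensions. The aim of this paper is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{BN}}]\label{main}
Let
\begin{equation}\label{exact}
1\longrightarrow N\longrightarrow E\longrightarrow Q\longrightarrow 1
\end{equation}
be an exact sequence of finite algebraic groups over a number field $k$. Suppose that
$N(\overline k)\simeq\fA_5^{t_0}\times\prod_{i=1}^s\fS_{n_i}^{t_i}$,
where $s,t_0,\dots,t_s\geq0$ and $n_i\notin\{2,6\}$, and that $Q$ satisfies (BM). Then $E$ satisfies (BM). If moreover $E$ is constant, then it has tame approximation over~$k$.
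\end{thm}

The case where $Q$ is supersolvable and $N$ has a single factor was found independently by Harpaz and Wittenberg \cite[Corollary 4.13]{HW2}. The proof of the general case in \cite{BN} applies Harari's fibration theorem \cite[Th\'eor\`eme 3]{Harari} to a family of homogeneous spaces with geometric stabiliser $N(\overline k)$, and most of the work goes into the fibres. A theorem of P\'al and Schlank provides them with rational points. A nonabelian Shapiro lemma writes their stabilisers as products of Weil restrictions. Finally, the forms of $\fA_5$ are handled by twisting a versal torsor built from a generic quintic.

None of these steps is needed here, because the two varieties to be compared have the same stable birational type.

\begin{thm}\label{stable}
Let \eqref{exact} be an exact sequence of finite algebraic groups over a field $k$ of characteristic zero. Suppose that $N(\overline k)$ is a direct product of groups $\fS_n$ with $n\neq2,6$ and $\fA_n$ with $n\neq3,6$, the degrees being allowed to vary. Then, for any embeddings $E\hookrightarrow\SL_{r,k}$ and $Q\hookrightarrow\SL_{m,k}$, the varieties $\SL_{r,k}/E$ and $\SL_{m,k}/Q$ are stably $k$-birational.
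\end{thm}

To prove this, we let $N(\overline k)$ permute a set of variables in the natural way, with one block of variables for each factor. This action extends to $E(\overline k)$ and to the Galois group, see Lemma~\ref{extend}. The field of $N(\overline k)$-invariants has independent generators which both groups permute up to sign, see Theorem~\ref{signs}. So the action that remains after dividing by $N$ is again linear, and the no-name lemma concludes.

\subsubsection*{Sources of the argument}
Taking invariants block by block and then applying the no-name lemma is how Kang, Wang and Zhou treat Noether's problem for constant wreath products \cite[Theorem 2.5]{KWZ}, see also \cite{KP}. Our observation is that generators which change only by signs make this method work for every extension \eqref{exact} and every Galois action at once. Lemma~\ref{extend} rests on the classical description of the automorphisms of a product of centre-free groups, which \cite{BN} also uses, in the form given in \cite{Bidwell}.

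For $\fA_n$, the generators are those of \cite{STZ}. The matrix $M$ of Section~\ref{secinv}, its identities, its specialisation and the Pfaffian are all due to these authors. We give a complete proof and shorten its main step: where \cite[Lemma 2 and Proposition 3]{STZ} exhibit a cyclic vector and solve a Sylvester equation, we use the congruence \eqref{congruence}. Theorem~\ref{main} needs only $n=5$, but the proof is the same for all $n$.

\section{Preliminaries}

\subsection{Notation}
All fields have characteristic zero. We write $\overline k$ for an algebraic closure of $k$ and $\Gamma_k$ for $\Gal(\overline k/k)$. Bold letters such as $\bx$ stand for finite families of elements of a field. Two integral $k$-varieties are \emph{stably $k$-birational} if their function fields become $k$-isomorphic after adjoining finitely many indeterminates to each.

\subsection{Rationality and approximation}
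We use the no-name lemma in the following classical form.

\begin{lem}[No-name lemma]\label{noname}
Let a finite group $G$ act on a rational function field $L(z_1,\dots,z_d)$. Suppose that $G$ preserves $L$, acts faithfully on $L$, and preserves $\sum_iLz_i$. Then $L(z_1,\dots,z_d)^G$ is purely transcendental over $L^G$.
\end{lem}
\begin{proof}
By Galois descent for vector spaces along $L/L^G$, the space $\sum_iLz_i$ has a basis $z_1',\dots,z_d'$ fixed by $G$. Then $L(z_1,\dots,z_d)^G=L(z'_1,\dots,z'_d)^G=L^G(z'_1,\dots,z'_d)$.
\end{proof}

For the rest of this subsection, $k$ is a number field and $S$ is a finite set of places of $k$. The following standard fact is already needed to see that (BM) for a group does not depend on its embedding. It applies to $\SL_{r,k}/G$, which is dominated by the rational variety $\SL_{r,k}$.

\begin{fact}[{see \cite[Proposition 13.3.11 and proof of Proposition 13.2.3]{CTS}}]\label{invariance}
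For smooth, geometrically integral, $k$-unirational varieties $X$, both (BM) and the density of $X(k)$ in $\prod_{v\in S}X(k_v)$ depend only on the stable $k$-birational class of $X$.
\end{fact}

The next fact serves only to pass from (BM) to Grunwald problems, a passage for which \cite{BN} relies on the same two papers.

\begin{fact}\label{dictionary}
Let $G\subseteq\SL_{r,k}$ be a finite constant subgroup and $X=\SL_{r,k}/G$.
\begin{enumerate}[label=(\roman*)]
\item The set $X(k)$ is dense in $\prod_{v\in S}X(k_v)$ if and only if the restriction map $\coh^1(k,G)\to\prod_{v\in S}\coh^1(k_v,G)$ is surjective \cite[\S1]{Harari}.
\item If the place $v$ does not divide $|G|$, then each element of $\Brun(X)$ takes a constant value on $X(k_v)$ \cite[\S6]{LA}.
\end{enumerate}
\end{fact}

\subsection{Preliminaries on products of permutation groups}\label{secgroups}
Consider the list
\begin{equation}\label{list}
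\fS_n\quad(n\geq3,\ n\neq6),\qquad\qquad\fA_n\quad(n\geq4,\ n\neq6).
\end{equation}
Its members have distinct orders and trivial centres. Each has a unique minimal normal subgroup, so is not a product of two nontrivial groups. It is classical that every automorphism of a member of degree $n$ is conjugation by a unique element of $\fS_n$, see \cite[\S11.4]{Scott}.

Let $H=\prod_jH_j$ be a finite product of groups from this list, with $H_j$ of degree $d_j$. It acts faithfully on the disjoint union $\Sigma$ of the \emph{blocks} $\Sigma_j=\{j\}\times\{1,\dots,d_j\}$.

\begin{lem}\label{extend}
If $H$ is a normal subgroup of a group $\Pi$, then its action on $\Sigma$ extends to $\Pi$. Each element of $\Pi$ maps each block $\Sigma_j$ onto a block $\Sigma_{j'}$ such that $H_j$ and $H_{j'}$ are the same member of \eqref{list}.
\end{lem}
\begin{proof}
Suppose that $H=A\times B$. As $H$ has trivial centre, $A$ and $B$ are the centralisers of each other. Centralisers in $\prod_jH_j$ are computed coordinatewise, so $A=\prod_jA_j$ and $B=\prod_jB_j$ with $H_j=A_j\times B_j$. Hence each $A_j$ is trivial or equal to $H_j$. It follows that the $H_j$ are exactly the minimal nontrivial direct factors of $H$.

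An automorphism $\varphi$ of $H$ therefore maps each $H_j$ onto some $H_{j'}$. These are the same member of \eqref{list}, and $\varphi\colon H_j\to H_{j'}$ is induced by a unique bijection $\Sigma_j\to\Sigma_{j'}$. Together, these bijections form a permutation of $\Sigma$. By uniqueness, this defines an action of $\Aut(H)$ on $\Sigma$ in which conjugation by $h\in H$ acts as $h$. Now compose with the conjugation map $\Pi\to\Aut(H)$.
\end{proof}

\section{Invariants of symmetric and alternating groups}\label{secinv}

In this section $n\geq2$, and $\fS_n$ permutes the indeterminates $\bx=(x_1,\dots,x_n)$. The following statement is classical for $\fS_n$, and for $\fA_n$ it can be read off from the proof of \cite[Theorem 1]{STZ}.

\begin{thm}\label{signs}
Let $G$ be $\fS_n$ or $\fA_n$. There exist $f_1,\dots,f_n\in\mathbf Q(\bx)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $F(\bx)^G=F(f_1,\dots,f_n)$ for every field $F$ of characteristic zero;
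\item $\sigma(f_i)=\pm f_i$ for all $\sigma\in\fS_n$ and all $i$.
\end{enumerate}
\end{thm}

We first set up the notation for the proof. Let $e$ be the column vector $(1,\dots,1)^{\top}$, let $D=\diag(x_1,\dots,x_n)$, and let $M$ be the $n\times n$ matrix with entries
\[
M_{ii}=0,\qquad M_{ij}=\frac{x_j}{x_i-x_j}\quad(i\neq j).
\]
Comparing entries gives
\begin{equation}\label{identities}
M^{\top}D=-DM,\qquad\qquad DM=(M-I)D+ee^{\top}D.
\end{equation}
Define $c_1,\dots,c_n$ and $b_0,\dots,b_{n-1}$ in $\mathbf Q(\bx)$ by
\[
g(T)=\det(TI-M)=T^n+c_1T^{n-1}+\dots+c_n,\qquad b_j=e^{\top}DM^je.
\]
These functions are symmetric, since permuting the variables permutes the rows and columns of $D$ and $M$ simultaneously. By the first identity in \eqref{identities}, the matrix $M^{\top}$ is conjugate to $-M$, and $(DM^j)^{\top}=(-1)^jDM^j$. So the $c_j$ and $b_j$ of odd index vanish. There remain exactly $n$ functions of even index.

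We shall also need that
\begin{equation}\label{nonzero}
\det g(M-I)\neq0\qquad\text{and}\qquad\det(I-2M)\neq0.
\end{equation}
Both determinants are polynomials in the entries of $M$. After the substitution $x_i=\varepsilon^i$, these entries are regular at $\varepsilon=0$, and at that point $M$ is strictly lower triangular. There $g(T)=T^n$ and both determinants equal $\pm1$, which proves \eqref{nonzero}.

\begin{lem}\label{symmetric}
For every field $F$ of characteristic zero, $K=F(b_0,\dots,b_{n-1},c_1,\dots,c_n)$ is equal to $F(\bx)^{\fS_n}$.
\end{lem}
\begin{proof}
Let $W\subseteq F(\bx)^n$ be the $K$-span of $e,Me,\dots,M^{n-1}e$. It is stable under $M$ by the Cayley--Hamilton theorem. For $w\in W$ we have $e^{\top}Dw\in K$, so the second identity in \eqref{identities} gives $DMw\equiv(M-I)Dw$ modulo $W$. By induction,
\begin{equation}\label{congruence}
DM^je\equiv(M-I)^jDe\pmod W\qquad\text{for all }j\geq0.
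\end{equation}
As $g\in K[T]$ and $g(M)=0$, it follows that $g(M-I)De\in W$. By \eqref{nonzero}, the matrix $g(M-I)$ is injective on $F(\bx)^n$. It preserves the finite-dimensional $K$-space $W$, so it maps $W$ onto $W$. Hence $De\in W$, and then $DW\subseteq W$ by \eqref{congruence}.

The $n+1$ vectors $D^je=(x_1^j,\dots,x_n^j)^{\top}$, $0\leq j\leq n$, thus lie in $W$, and so are linearly dependent over $K$. In other words, a nonzero polynomial in $K[T]$ of degree at most $n$ vanishes at $x_1,\dots,x_n$. It is proportional to $\prod_i(T-x_i)$, so $K$ contains the elementary symmetric functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
For $G=\fS_n$, take the elementary symmetric functions. Let $G=\fA_n$. The matrix $P=I-2M-ee^{\top}$ is alternating, with entries $(x_i+x_j)/(x_j-x_i)$ off the diagonal. Taking a Schur complement, and then using linearity in the last row, we get
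\[
\det(I-2M)=\det\begin{pmatrix}P&-e\\ e^{\top}&1\end{pmatrix}
=\det P+\det\begin{pmatrix}P&-e\\ e^{\top}&0\end{pmatrix}.
\]
One of the two alternating matrices on the right has odd size, hence determinant zero. Let $\pi\in\mathbf Q(\bx)$ be the Pfaffian of the other. Then
\begin{equation}\label{square}
\pi^2=\det(I-2M)=1+\sum_{j=1}^n2^jc_j,
\end{equation}
and $\pi\neq0$ by \eqref{nonzero}. A permutation $\sigma$ of the variables permutes the first $n$ rows and columns of that matrix simultaneously, so $\sigma(\pi)=\sgn(\sigma)\pi$. Therefore $F(\bx)^{\fA_n}=F(\bx)^{\fS_n}(\pi)$. By Lemma~\ref{symmetric}, this field is generated over $F$ by $\pi$ and the $n$ symmetric functions $b_j,c_j$ of even index. By \eqref{square} we may omit $c_2$, and the remaining $n$ generators satisfy (a) and (b).
\end{proof}

\section{Application to extensions and Grunwald problems}

In \S\ref{secstable} we combine Lemma~\ref{extend} and Theorem~\ref{signs} to compare the two quotients. The arithmetic consequences are drawn in \S\ref{secmain}.

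\subsection{Proof of Theorem \ref{stable}}\label{secstable}
Choose a finite Galois extension $k'/k$ such that $E(k')=E(\overline k)$. The finite group $\Pi=E(k')\rtimes\Gal(k'/k)$ contains $H=N(k')=N(\overline k)$ as a normal subgroup. Dropping trivial factors, write $H=\prod_jH_j$ as in \S\ref{secgroups}.

\smallskip
\noindent\textit{Step 1. The two function fields.}
Let $\bu$ and $\bw$ be square matrices of independent indeterminates, of sizes $r$ and $m$. Let $E(k')$ act on $k'(\bu)$ and $k'(\bw)$ by right translation, through $E\hookrightarrow\SL_{r,k}$ and $E\to Q\hookrightarrow\SL_{m,k}$ respectively, and let $\Gal(k'/k)$ act on coefficients. This defines actions of $\Pi$ which preserve the $k'$-spans of the entries of $\bu$ and of $\bw$. The action on $k'(\bu)$ is faithful, the action on $k'(\bw)$ has kernel $H$, and
\[
k'(\bu)^{\Pi}=k(\GL_{r,k}/E),\qquad k'(\bw)^{\Pi/H}=k(\GL_{m,k}/Q).
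\]
The map $(t,a)\mapsto\diag(t,1,\dots,1)\,a$ induces an isomorphism from the product of $\mathbf A^1_k\setminus\{0\}$ and $\SL_{r,k}/E$ onto $\GL_{r,k}/E$, and likewise for $Q$. So it suffices to show that the two displayed fields have a common purely transcendental extension.

\smallskip
\noindent\textit{Step 2. Dividing by the kernel.}
Take new indeterminates $\bx=(x_{j,i})_{(j,i)\in\Sigma}$ and let $\Pi$ permute them as in Lemma~\ref{extend}. Since $H$ acts faithfully on $\Sigma$, the group $\Pi$ acts faithfully on $k'(\bw,\bx)$.

For each member of \eqref{list}, fix once and for all functions $f_i$ as in Theorem~\ref{signs}. Using those attached to $H_j$, put
\[
y_{j,i}=f_i(x_{j,1},\dots,x_{j,d_j}),\qquad\by=(y_{j,i})_{(j,i)\in\Sigma}.
\]
Theorem~\ref{signs}(a), applied to one block at a time, gives
\[
k'(\bw,\bx)^H=k'(\bw,\by).
\]
Comparing transcendence degrees shows that the $y_{j,i}$ are algebraically independent over $k'(\bw)$. Given $\gamma\in\Pi$ and $j$, Lemma~\ref{extend} provides an index $j'$ with $H_{j'}\simeq H_j$ and a permutation $\sigma\in\fS_{d_j}$ such that $\gamma(x_{j,i})=x_{j',\sigma(i)}$ for all $i$. As the $f_i$ have rational coefficients, Theorem~\ref{signs}(b) gives
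\[
\gamma(y_{j,i})=\pm y_{j',i}.
\]
Thus $\Pi/H$ preserves the $k'$-span of $\by$.

\smallskip
\noindent\textit{Step 3. Conclusion.}
Consider the fields
\[
k'(\bu)^{\Pi}\ \subseteq\ k'(\bu,\bw,\bx)^{\Pi}\ \supseteq\ k'(\bw,\bx)^{\Pi}
\ =\ k'(\bw,\by)^{\Pi/H}\ \supseteq\ k'(\bw)^{\Pi/H}.
\]
Each of the three inclusions is purely transcendental by Lemma~\ref{noname}, applied in turn to the faithful actions of $\Pi$ on $k'(\bu)$, of $\Pi$ on $k'(\bw,\bx)$, and of $\Pi/H$ on $k'(\bw)$. Hence $k'(\bu,\bw,\bx)^{\Pi}$ is the required common extension.\qed

\subsection{Proof of Theorem \ref{main}}\label{secmain}
Put $X=\SL_{r,k}/E$ and $Y=\SL_{m,k}/Q$. By Theorem~\ref{stable} and Fact~\ref{invariance}, $X$ satisfies (BM) if and only if $Y$ does. This proves the first assertion.

The second follows by a standard argument. Suppose that $E$, and hence $Q$, is constant. Consider a Grunwald problem for $E$, given by continuous homomorphisms $\rho_v\colon\Gamma_{k_v}\to E$ for $v\in S$. We only assume that no place of $S$ divides $|Q|$. For each conjugacy class of $E$, add to $S$ a new finite place $v$ not dividing $|Q|$, together with an unramified $\rho_v$ sending Frobenius into that class.

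Any point of $\prod_{v\in S}Y(k_v)$, completed by a fixed rational point at the places outside $S$, lies in the Brauer--Manin set of $Y$ by Fact~\ref{dictionary}(ii). As $Y$ satisfies (BM), the set $Y(k)$ is dense in $\prod_{v\in S}Y(k_v)$. The same then holds for $X$, by Theorem~\ref{stable} and Fact~\ref{invariance}. Now Fact~\ref{dictionary}(i) yields a continuous homomorphism $\rho\colon\Gamma_k\to E$ whose restriction at each $v\in S$ is conjugate to $\rho_v$. Its image meets every conjugacy class of $E$. Since a finite group is not the union of the conjugates of a proper subgroup, $\rho$ is surjective. The fixed field of its kernel solves the problem.\qed

\begin{rem}
The proof gives the converse implication for (BM), and it excludes only the places dividing $|Q|$ rather than those dividing $|E|$. For $Q=1$, Theorem~\ref{stable} shows that $\SL_{r,k}/N$ is stably rational for every $k$-form $N$ of $\fA_5^t$, whereas \cite[Corollary 5.2]{BN} gives retract rationality.
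\end{rem}

\begin{rem}
The restrictions on the degrees enter only through Lemma~\ref{extend}. The factor $\fS_2$ cannot be allowed in Theorem~\ref{stable}: three applications would make $\SL_{r,\mathbf Q}/(\mathbf Z/8\mathbf Z)$ stably rational, contrary to Wang's example. In degree $6$, the exceptional automorphisms are not induced by permutations of the six letters, and we make no claim.
\end{rem}

\end{document}
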